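\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gh}{\widehat{\mathfrak{g}}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
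\newcommand{\Vc}{\mathcal{V}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\rev}{\rho^{\mathrm{ev}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ad}{ad}
\allowdisplaybreaks

\begin{document}

\title[Quantum affine vertex algebras of arbitrary affine type]{On the quantum affine vertex algebras associated with trigonometric $R$-matrices of arbitrary affine type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Quantum affine algebra, Quantum vertex algebra, $\phi$-Coordinated module, Universal $R$-matrix}
\subjclass[2020]{17B37, 17B69, 81R50}

\begin{abstract}
We construct the Etingof--Kazhdan quantum vertex algebra for the trigonometric $R$-matrix of an arbitrary affine Kac--Moody algebra, untwisted or twisted. For the associate $\phi(z,u)=ze^u$ and at every level, we prove that its equivariant $\phi$-coordinated modules are precisely the restricted modules for the Drinfeld--Jimbo quantum affine algebra. This extends a theorem of Ko\v{z}i\'c from type $A$ to all affine types, and it includes the converse which he left open in types $B$, $C$ and $D$. We also determine all associates for which nontrivial $\phi$-coordinated modules exist.
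\end{abstract}

\maketitle

\section*{Introduction}

Restricted modules of a given level for an affine Lie algebra are the same as modules for the universal affine vertex algebra. I. Frenkel and Jing \cite{FJ} asked for a theory which does the same for quantum affine algebras. Etingof and Kazhdan \cite{EK} defined {\em quantum vertex algebras} and attached one to each of the rational, trigonometric and elliptic $R$-matrices of type $A$, noting without proof that the construction extends to other simple Lie algebras. The braiding of a quantum vertex algebra depends on the difference of two variables, while the relations of a quantum affine algebra depend on their ratio. Li \cite{Li1} reconciled the two by means of {\em $\phi$-coordinated modules}. Here $\phi(z,u)=e^{up(z)\partial_z}z$, with $p(z)\in\CC((z))$, is an {\em associate} of the additive formal group, and it replaces $z+u$ in the associativity axiom.

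Ko\v{z}i\'c \cite{K1} proved for $\mathfrak{gl}_N$ and $\mathfrak{sl}_N$ that, when $\phi(z,u)=ze^u$, the $\phi$-coordinated modules for the trigonometric Etingof--Kazhdan algebra are exactly the restricted modules for the quantum affine algebra, taken in Ding's quantum current realization \cite{D}. In \cite{K2} he constructed the quantum vertex algebras of types $B$, $C$, $D$ and showed that restricted modules are $\phi$-coordinated modules. The converse was left open there, since no analogue of Ding's realization was available. Further results in type $A$ can be found in \cite{BJK}.

A parallel line of work starts from Drinfeld's loop presentation. Following \cite{JKLT}, Kong obtained correspondences of this kind for untwisted \cite{Kong1} and twisted \cite{Kong2} quantum affinizations. His quantum vertex algebras are defined by translating the loop relations, and their braiding is diagonal on the Chevalley currents. Those results do not concern the Etingof--Kazhdan algebras, whose braiding is given by the full $R$-matrix.

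In this paper, we settle the problem for the Etingof--Kazhdan algebras in all affine types and for all associates. Let $\g$ be a simple Lie algebra and $\sigma$ an automorphism of $\g$ of finite order $r$. Let $\gh$ be the corresponding affine Lie algebra and $U={\rm U}_h(\gh)$ its Drinfeld--Jimbo quantization over $\CC[[h]]$. We consider the category $\Cc$ of finite rank $U$-modules whose classical limit is supported at the point $t=1$. The matrices $T_M$ of matrix coefficients of the modules $M\in\Cc$ give rise to a quantum vertex algebra $\Vc_c$, which is a flat deformation of the universal affine vertex algebra $V^c(\g)$; see Theorem \ref{qva}. On a restricted $U$-module, the universal $R$-matrix produces the {\em quantum currents} $\Lc_M(z)$ of Reshetikhin and Semenov-Tian-Shansky \cite{RS}. For $r>1$, our $\phi$-coordinated modules are the $\sigma$-equivariant quasi modules; see Definition \ref{phimod}.

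\begin{mthm}
Let $\g$, $\sigma$ and the level $c\in\CC$ be arbitrary.

{\rm (1)} Let $\phi(z,u)=ze^u$. Every restricted $U$-module $W$ of level $c$ carries a unique $\phi$-coordinated $\Vc_c$-module structure such that
\begin{equation}\label{main}
Y_W(T_M,z)=\Lc_M(z)\qquad\text{for all }M\in\Cc .
\end{equation}
Every $\phi$-coordinated $\Vc_c$-module arises in this way from a unique restricted $U$-module structure of level $c$. The two structures have the same homomorphisms and the same closed invariant $\CC[[h]]$-submodules.

{\rm (2)} Let $\phi(z,u)=e^{up(z)\partial_z}z$, where $0\neq p(z)\in z\CC((z^r))$.
\begin{enumerate}
\item[(a)] If $p(z)=z+O(z^2)$, or if $r\leqslant 2$ and $p(z)=-z+O(z^2)$, the category of $\phi$-coordinated $\Vc_c$-modules is isomorphic to that of restricted $U$-modules of level $c$.
\item[(b)] If $r=1$ and $p(z)$ is a unit of $\CC[[z]]$, it is isomorphic to the category of ordinary $\Vc_c$-modules.
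\item[(c)] In all other cases, there is no nonzero $\phi$-coordinated $\Vc_c$-module for $c\neq0$. For $c=0$, the only ones are the trivial modules, on which $Y_W(v,z)$ is multiplication by the counit $\epsilon(v)$.
\end{enumerate}
\end{mthm}

The condition $p(z)\in z\CC((z^r))$ only says that $\phi$ commutes with multiplication of $z$ by $r$-th roots of unity. For $\sigma=1$ and classical $\g$, the algebra $\Vc_c$ is the one studied in \cite{EK,K1,K2}, so we obtain the following consequence.

\begin{kor}\label{BCD}
In types $B$, $C$ and $D$, every $\phi$-coordinated module for the quantum vertex algebra of \cite{K2} comes from a restricted module for the quantum affine algebra.
\end{kor}

To our knowledge, both directions of assertion (1) are new in the exceptional and twisted types, and assertion (2) is new already for $\mathfrak{sl}_2$. As $\g$ is simple throughout, we do not revisit the $\mathfrak{gl}_N$ case of \cite{K1}.

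The formulas for the vertex operators and the braiding are those of \cite{EK}, and the passage from $U$-modules to $\Vc_c$-modules follows the calculations of \cite{K1,K2}. The use of the whole category $\Cc$ removes the need for explicit $R$-matrices and presentations. For the converse, we do not construct a quantum current realization. Instead, we show that the natural operations on the two categories of modules form the same algebra, by comparing both with the completed enveloping algebra of $\gh$. The generators of $U$ then act on every $\phi$-coordinated module.

Section \ref{sec1} deals with the algebra $U$, its $R$-matrices and its restricted modules. In Section \ref{sec2}, we construct $\Vc_c$ and introduce its $\phi$-coordinated modules. Section \ref{sec3} contains the proof of the Main Theorem. In Section \ref{sec4}, we specialize to the classical types and derive Corollary \ref{BCD}.

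\section{Restricted modules for quantum affine algebras}\label{sec1}

In this section, we recall the universal $R$-matrix and study the matrix coefficients of finite rank modules. We then show that the $R$-matrices of these modules are rational and unitary, and we construct a supply of restricted modules.

For a $\CC[[h]]$-module $W$ we write $\ov W=W/hW$. Tensor products of topologically free modules are $h$-adically completed, and $W((z))_h$ denotes the set of series which lie in $W((z))$ modulo every power of $h$. Subscripts $1,2,\ldots$ indicate tensor factors.

\subsection{Quantum affine algebra}

Fix a nondegenerate invariant form $(\cdot,\cdot)$ on $\g$. Let $\omega=e^{2\pi i/r}$ and $\g_m=\{a\in\g:\sigma a=\omega^{-m}a\}$. Set
$$
L\g=\bigoplus_{m\in\ZZ}\g_mt^m,\qquad \gh=L\g\oplus\CC C,\qquad
[at^m,bt^n]=[a,b]t^{m+n}+\tfrac mr\,\delta_{m+n,0}\,(a,b)\,C .
$$
With $d=t\partial_t$, the algebra $\gh\oplus\CC d$ has an invariant form whose nonzero values are $(at^m,bt^{-m})=(a,b)/r$ and $(C,d)=1$. It is an affine Kac--Moody algebra, its Chevalley generators $e_i$ are homogeneous of nonnegative degree in $t$, and all affine types occur in this way. The ideals of $L\g$ are of the form $g(t^r)L\g$ with $g$ a polynomial; see \cite[Ch.~8]{Kac}. For $\lambda\in\CC^\times$, the substitution $t=\lambda e^u$ identifies $L\g/(t^r-\lambda^r)^nL\g$ with $\g[u]/u^n$.

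Let $q=e^{h/2}$ and let $U$ be the Drinfeld--Jimbo algebra attached to $\gh$ and this form \cite{Dr}. It is a topologically free Hopf algebra with $\ov U={\rm U}(\gh)$, triangular decomposition $U=U^-\ot U^0\ot U^+$ and
$$
\Delta(E_i)=E_i\ot K_i+1\ot E_i,\qquad \Delta(F_i)=F_i\ot1+K_i^{-1}\ot F_i .
$$
Let $\tau_x$ multiply the elements of $d$-degree $m$ by $x^m$. Write the universal $R$-matrix as $\big(\sum_{m\geqslant0}\Rc_m\big)q^{C\ot d+d\ot C}$, where $\Rc_m\in U^0U^+\ot U^0U^-$ has bidegree $(m,-m)$, and put $\Rc(x)=\sum_m\Rc_mx^m$. Its standard properties \cite{Dr,FR} take the form
\begin{gather}
\Rc(x)\,(\tau_{xq^{C_2}}\ot\tau_{q^{C_1}})\Delta(y)=(\tau_x\ot1)\Delta^{\rm op}(y)\,\Rc(x)\qquad\text{for }y\in U,\label{int}\\
(\Delta\ot1)\Rc(x)=\Rc_{13}(x)\Rc_{23}(xq^{-C_1}),\qquad
(1\ot\Delta)\Rc(x)=\Rc_{13}(x)\Rc_{12}(xq^{C_3}),\label{hex}\\
\Rc_{12}(x)\Rc_{13}(xx'q^{C_2})\Rc_{23}(x')=\Rc_{23}(x')\Rc_{13}(xx'q^{-C_2})\Rc_{12}(x),\label{ybe}\\
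\Rc(x)=1+h\rho(x)+O(h^2),\qquad \rho(x)=\rho_0+\sum_{m>0}\Omega_mx^m .\label{cl}
\end{gather}
Here $\Omega_m$ is the canonical element of $\g_mt^m\ot\g_{-m}t^{-m}$, and $\rho_0\in\g_0\ot\g_0$ satisfies $\rho_0+(\rho_0)_{21}=\Omega_0$. Evaluation at $t=1$ turns $\rho(x)$ into
\begin{equation}\label{rev}
\rev(x)=\rho_0+\sum_{m=1}^r\Omega_m^{\rm ev}\,\frac{x^m}{1-x^r},\qquad\text{where}\quad\sum_{m=1}^r\Omega^{\rm ev}_m=r\sum_\alpha a^\alpha\ot a_\alpha
\end{equation}
for dual bases $\{a^\alpha\}$, $\{a_\alpha\}$ of $\g$.

\subsection{Matrix coefficients}

Let $\kf=(t^r-1)L\g$. Denote by $\Cc$ the category of $U$-modules $M$ of level zero which are free of finite rank over $\CC[[h]]$ and such that $\kf$ kills all composition factors of $\ov M$. Let $\af_M$ be the image of $L\g$ in $\End\ov M$. The lower central series of $\kf$ consists of the ideals $(t^r-1)^nL\g$, so $\af_M=\g[u]/u^k$ for some $k\geqslant0$. If $k>0$, we call $M$ {\em nontrivial}.

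The category $\Cc$ is closed under direct sums, tensor products and pullback by $\tau_\omega$. Together with $M$ it contains the modules $M[u]/u^n$, on which $U$ acts through $\tau_{e^u}$. It is also closed under submodules: if $M'\subset M$, then $M'\cap h^nM\subset hM'$ for large $n$, so $\ov{M'}$ is a subquotient of $M/h^nM$.

\begin{lem}\label{exist}
The category $\Cc$ contains a nontrivial module.
\end{lem}

\begin{proof}
The automorphisms $\tau_\lambda$ permute the maximal ideals of $L\g$ transitively, so it is enough to find such a module for some maximal ideal in place of $\kf$. This statement does not involve the grading, so we may take $\sigma$ to be a diagram automorphism.

By \cite[Sect.~5]{Kas}, a level zero fundamental module is finite-dimensional and has a global basis, hence a form over $\CC[[h]]$. Its weights lie in the convex hull of the Weyl orbit of a level zero fundamental weight $\varpi$, which has multiplicity one. Let $M$ be the $U$-submodule generated by a vector $v$ of weight $\varpi$.

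The action of $L\g$ on $\ov M$ factors through a finite direct sum of algebras $\g[u]/u^n$, attached to distinct maximal ideals. In the $j$-th summand, $\mathfrak n^+[u]$ kills $v$ and the Cartan subalgebra of $\g$ acts on $v$ by a dominant integral weight $\lambda_j$. The restrictions of the $\lambda_j$ to the Cartan subalgebra of $\g_0$ add up to $\varpi$. As $\varpi$ is fundamental, exactly one $\lambda_j$ is nonzero. Every other summand kills $v$, because it is generated by $\g$ and $\mathfrak n^+[u]$, and hence it kills the cyclic module $\ov M$.
\end{proof}

Let $\Fc\subset\Hom(U,\CC[[h]])$ be the algebra of matrix coefficients of the modules in $\Cc$. It has the counit $\epsilon(f)=f(1)$, and we set $\Fc_+=\ker\epsilon$. The action of $U$ on $M$ is a matrix $T_M\in\End M\ot\Fc$, and $T_{M\ot N}=T_1T_2$. Define a derivation $D$ and an automorphism $\sigma$ of $\Fc$ by
$$
e^{uD}f=f\circ\tau_{e^u},\qquad \sigma f=f\circ\tau_\omega,
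$$
and write $T_M(u)=e^{uD}T_M$. A family $A_M\in\End M\ot E$, with $E$ a $\CC[[h]]$-module, is called {\em natural} if it commutes with all morphisms of $\Cc$.

\begin{lem}\label{coeff}
{\rm (1)} If $f\in\Hom(U,\CC[[h]])$ and $hf\in\Fc$, then $f\in\Fc$.

{\rm (2)} For every natural family $A_M$ there is a unique linear map $\Fc\to E$ with $T_M\mapsto A_M$.

{\rm (3)} There are elements $f_a\in\Fc_+$, linear in $a\in\g$, such that $\sigma f_a=f_{\sigma a}$ and, modulo $h$, $f_a(y)=(a,y(1))$ for $y=y(t)\in L\g$. The latter property implies
\begin{equation}\label{gen}
\Fc_+=\operatorname{span}\{D^kf_a:k\geqslant0,\ a\in\g\}+\Fc_+^2+h\Fc_+ .
\end{equation}
\end{lem}

\begin{proof}
Using direct sums, we can write any element of $\Fc$ as $y\mapsto\xi(yv)$ with $v\in M$ and $\xi\in M^*$. If this element is divisible by $h$ as a functional, so is the restriction of $\xi$ to $Uv\in\Cc$. This proves (1). If it is zero, then $\xi$ kills $Uv$, and so $\xi(A_Mv)=0$ by naturality. This proves (2).

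Every linear form on $\af_M$ is the restriction of a matrix coefficient of $\ov M$. Hence the $f_a$ can be found among the linear combinations of the entries of $T_M-1$, for any nontrivial $M$, and averaging makes them equivariant. Modulo $h$, the element $D^kf_a$ restricts to the form $y\mapsto\partial_u^k(a,y(e^u))|_{u=0}$ on $L\g$. So, to prove \eqref{gen}, it is enough to consider a matrix coefficient $f\in\Fc_+$ of some module $M$ which vanishes on $L\g$ modulo $h$.

The Lie algebra $\af_M$ is perfect, so it is the Lie algebra of a connected algebraic subgroup of $SL(\ov M)$; see \cite[Cor.~7.9]{Bo}. The regular functions on this group are the polynomials in the matrix coefficients of $\ov M$. The reduction of $f$ vanishes at the identity together with its differential, so it lies in the square of the maximal ideal. By (1), $f\in\Fc_+^2+h\Fc_+$.
\end{proof}

\subsection{Trigonometric $R$-matrices}

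For $M,N\in\Cc$ let $R_{MN}(x)$ be the action of $\Rc(x)$ on $M\ot N$. Set
$$B=\CC[x^{\pm1},(1-x^r)^{-1}].$$
For the vector representations of classical types, the next proposition was obtained from explicit normalizing functions in \cite{KM,K2}.

\begin{pro}\label{rat}
The entries of $R_{MN}(x)$ are expansions of elements of $B[[h]]$. As such they satisfy the unitarity relation $R_{12}(x)R_{21}(1/x)=1$.
\end{pro}

\begin{proof}
Embed $B$ in $\KK=\CC((x))\times\CC((x^{-1}))$ by its two expansions. We have to show that the pair $\mathbf R=(R_{12}(x),R_{21}(1/x)^{-1})$, a matrix over $\KK[[h]]$, has entries in $B[[h]]$. Both components are congruent to $1$ modulo $h$ and satisfy \eqref{int} and \eqref{hex} with $C=0$.

Suppose that the claim holds modulo $h^n$ for all $M$ and $N$, where $n\geqslant1$. The classes in $\KK/B$ of the coefficients of $h^n$ in $\mathbf R$ form a bilinear map $\gamma\colon\ov\Fc\times\ov\Fc\to\KK/B$. By \eqref{hex},
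$$\gamma(ff',g)=\epsilon(f)\gamma(f',g)+\epsilon(f')\gamma(f,g),$$
and likewise in the second argument. By Lemma \ref{coeff}, $\gamma(f,g)$ therefore depends only on the restrictions of $f$ and $g$ to $L\g$. In other words, $\gamma(T_M,T_N)$ lies in $\af_M\ot\af_N\ot\KK/B$.

Take $M$ and $N$ nontrivial, and let $\gamma_0$ be the image of this element in $\g\ot\g\ot\KK/B$. Relation \eqref{int} gives
$$[\gamma_0,\,x^ma\ot1+1\ot a]=0\qquad\text{for all }m\in\ZZ,\ a\in\g_m.$$
Subtracting the relations for $m$ and $m+r$, we find $x^m(1-x^r)[\gamma_0,a\ot1]=0$. The scalar factor is a unit of $B$ and $\g$ has no center, so $\gamma_0=0$, that is, $\gamma(f_a,f_b)=0$ for all $a,b\in\g$. Finally, $\gamma(Df,g)=x\partial_x\gamma(f,g)=-\gamma(f,Dg)$, so $\gamma=0$ by \eqref{gen}. This completes the induction.
\end{proof}

We embed $B$ in $\CC((u))$ by $x=e^u$. Relation \eqref{int} and Lemma \ref{coeff}(1) then give, modulo every power of $h$,
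\begin{equation}\label{rtt}
R_{12}(e^{u_1-u_2})\,T_1(u_1)\,T_2(u_2)=T_2(u_2)\,T_1(u_1)\,R_{12}(e^{u_1-u_2}).
\end{equation}

\subsection{Restricted modules}

Let $W$ be a topologically free $U$-module of level $c$, so that $C$ acts as the scalar $c$. For $M\in\Cc$ define operators on $M\ot W$ by
\begin{equation}\label{LX}
L_M(z)=\Rc_{12}(z),\qquad X_M(z)=\Rc_{21}(q^{-c}/z).
\end{equation}
In the customary notation, these are $L^+(z)$ and $L^-(zq^c)^{-1}$. A vector $w\in W$ is called {\em restricted} if, for every $M\in\Cc$, the series $X_M(z)w$ is a polynomial in $z^{-1}$ modulo each power of $h$. The module $W$ is {\em restricted} if all its vectors are. In this case we have the {\em quantum currents}
$$
\Lc_M(z)=L_M(z)X_M(z)\in\End M\ot\Hom(W,W((z))_h).
$$

\begin{rem}\label{oneM}
It suffices to test restrictedness of $W$ on one nontrivial $M$, as is done in \cite{K2}. Indeed, the map $T_N\mapsto X_N(z)$ reverses products by \eqref{hex}, turns $D$ into $z\partial_z$ and takes $\Fc_+$ to multiples of $h$. By \eqref{gen}, its image modulo $h^n$ is generated by the entries of the series $(z\partial_z)^kX_M(z)$.
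\end{rem}

Let ${\rm U}_c={\rm U}(\gh)/(C-c)$. For $k\geqslant1$ let $I_k$ be its left ideal generated by all $\g_mt^m$ with $m\geqslant k$.

\begin{pro}\label{test}
For every $k\geqslant1$ there is a restricted $U$-module $P_k$ of level $c$ with a vector $w_k\in\ov{P_k}$ whose annihilator in ${\rm U}_c$ is $I_k$.
\end{pro}

\begin{proof}
Let $N_c$ be the quotient of $U$ by the closed left ideal generated by $C-c$ and by the elements of $U^+$ of degree at least $k$. It is topologically free by the triangular decomposition. Denote its generator by $1_c$ and set
$$
\Pi=\prod_{l\geqslant0}N_c\ot N_0^{\ot l},\qquad w=(1_c\ot1_0^{\ot l})_{l\geqslant0}.
$$
Let $P_k$ be the set of restricted vectors of $\Pi$. It is closed and $\Pi/P_k$ is torsion-free, so $P_k$ is topologically free and $\ov{P_k}\subset\ov\Pi$. It is also $U$-invariant. This follows by applying \eqref{int} on $\Pi\ot M$, first for $y$ in the Cartan subalgebra and then for $y=E_i,F_i$.

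For $m>0$ the element $\Rc_m$ is divisible by $h$, and for $m\geqslant k$ its first factor kills $1_c$ and $1_0$. By \eqref{hex}, the coefficient of $z^{-m}$ in $X_M(z)(1_c\ot1_0^{\ot l})$ is therefore divisible by $h^{\lceil m/k\rceil}$. This bound does not depend on $l$, so $w\in P_k$. Let $w_k$ be its class modulo $h$. Clearly $I_kw_k=0$.

A complement to $I_k$ is spanned by the ordered monomials in a basis of $Q=\bigoplus_{m<k}\g_mt^m$. Let $y\neq0$ be a combination of such monomials, of top degree $l$. The space $Q$ embeds in $\ov{N_0}/\CC1_0$. The image of $y(1_c\ot1_0^{\ot l})$ in $\ov{N_c}\ot(\ov{N_0}/\CC1_0)^{\ot l}$ is the tensor product of $1_c$ with the symmetrization of the top degree part of $y$. Hence $yw_k\neq0$.
\end{proof}

\section{$\phi$-Coordinated modules for quantum affine vertex algebras}\label{sec2}

In this section, we extend the construction of \cite[Sect.~2]{EK} to all affine types. One calculation with quantum currents yields the associativity both of the algebra and of its modules.

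\subsection{Creation and annihilation operators}

Following Drinfeld's passage from function algebras to enveloping algebras \cite{Dr}, let $\Vc$ be the $h$-adic completion of the subalgebra of $\Fc[h^{-1}]$ generated by $h^{-1}\Fc_+$. It is topologically free, and $\epsilon$, $D$, $\sigma$ extend to it. Denote its unit by $\vac$ and put
$$J_M=(T_M-1)/h,\qquad j_a=f_a/h .$$
We filter $\ov\Vc$ by the number of factors from $h^{-1}\Fc_+$.

\begin{lem}\label{pbw}
The associated graded algebra of $\ov\Vc$ is the polynomial algebra in the elements $D^kj_{a_\alpha}$, $k\geqslant0$.
\end{lem}

\begin{proof}
By \eqref{gen}, these elements span the image of $h^{-1}\Fc_+$ in $\ov\Vc$. As $\ov U$ is cocommutative, Lemma \ref{coeff}(1) gives $[\Fc_+,\Fc_+]\subset h\Fc_+$, so the graded algebra is commutative.

The map $f\mapsto(f\ot1)\Rc(z)$ extends to a homomorphism $\Vc\to U[[z]]$ by \eqref{hex} and \eqref{cl}. It induces a homomorphism from the graded algebra to $S(\gh)[[z]]$. Any $y\in\bigoplus_{m>0}\g_mt^m$ defines a linear form on $\gh$, and evaluation at this form sends the image of $D^kj_a$ to the polynomial $(z\partial_z)^k(a,y(z))$. Since any finite jet of $y$ at $z=1$ can be prescribed, the generators are algebraically independent.
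\end{proof}

We shall extend maps from $\Fc$ to $\Vc$ by the following observation.

\begin{lem}\label{ext}
Let $A$ be a linear map from $\Fc$ to a topologically free module. Suppose that, for any $M_1,\ldots,M_n\in\Cc$, the matrix $A(T_1\cdots T_n)$ is a product of factors congruent to $1$ modulo $h$, each labelled by one of the indices $1,\ldots,n$. Suppose also that omitting $T_i$ amounts to omitting the factors labelled by $i$. Then $A$ extends uniquely to $\Vc$.
\end{lem}

\begin{proof}
Write every factor as $1+hb$ and expand. By inclusion and exclusion, the matrix $A((T_1-1)\cdots(T_n-1))$ is the sum of those terms which contain some $hb$ with each of the labels. Hence it is divisible by $h^n$, and the entries of the products $(T_1-1)\cdots(T_n-1)$ span $\Fc_+^n$.
\end{proof}

Modulo $h$, only the terms containing each label exactly once contribute to $A(J_1\cdots J_n)$. We call them the {\em leading terms}.

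Fix $c\in\CC$ and regard $B$ as a ring of functions of $x=e^z$. For $M\in\Cc$ define the annihilation operator $T^*_M(z)\in\End M\ot\Hom(\Vc,\Vc\ot B[[h]])$ by
\begin{equation}\label{tstar}
T_1^*(z)\,T_2=R_{12}(e^{z+hc/2})^{-1}\,T_2\,R_{12}(e^{z-hc/2}),
\end{equation}
where the second module runs over $\Cc$. It exists by \eqref{hex} and Lemmas \ref{coeff}(2) and \ref{ext}.

In a leading term of $T_0^*(z)J_1\cdots J_n$, the shifts by $hc/2$ play no role, and the factors $J_i$ commute with the $R$-matrix factors, which carry other labels. After these are moved together, the contributions of $R^{-1}$ and $R$ cancel. Hence
\begin{equation}\label{jstar}
T^*_M(z)=1+hJ^*_M(z),\quad\text{where $J_M^*(z)$ preserves the filtration of $\ov\Vc$.}
\end{equation}

\subsection{Quantum currents}

Let $\phi(z,u)\neq z$ be an associate, and let $\delta$ be $z_1-z_2$ or $z_1^r-z_2^r$. For a vector space $E$ write $E_\delta=E((z_1,z_2))[\delta^{-1}]$. The substitution $z_1=\phi(z,u)$, $z_2=z$ defines a map $\iota\colon E_\delta\to E((z))((u))$, which is injective by \cite[Lemma~2.7]{Li1}.

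Suppose that we are given maps $Y\colon\Vc\ot\Vc\to\Vc((u))_h$ and $Y_W\colon\Vc\ot W\to W((z))_h$. We say that $Y_W$ is {\em $(\phi,\delta)$-associative} if the following holds for all $v,v'\in\Vc$, modulo each power of $h$. For some $k$, the series $\delta^kY_W(v,z_1)Y_W(v',z_2)$ maps $W$ to $W((z_1,z_2))$, and its quotient by $\delta^k$, denoted by $G(v\ot v')\colon W\to W_\delta$, satisfies
\begin{equation}\label{assoc}
\iota\,G(v\ot v')=Y_W(Y(v,u)v',z).
\end{equation}

We treat an additive and a multiplicative setting together.
\begin{enumerate}
\item[(A)] $W=\Vc$, $L_M(z)$ is left multiplication by $T_M(z)$, and $X_M(z)=T_M^*(z+hc/2)^{-1}$. Here $x_i=e^{z_i}$, $\phi=z+u$ and $\delta=z_1-z_2$.
\item[(M)] $W$ is a restricted module of level $c$, with the operators \eqref{LX}. Here $x_i=z_i$, $\phi=ze^u$ and $\delta=z_1^r-z_2^r$.
\end{enumerate}
In both settings, $L_M$ and $X_M$ are natural and congruent to $1$ modulo $h$, and twisting $M$ by $\tau_{e^u}$ replaces $z$ by $\phi(z,u)$. For $g\in B$, the function $g(x_2/x_1)$ lies in $\CC_\delta$ and $\iota$ sends it to $g(e^{-u})$. In products of operators we expand it in $\CC((z_1))((z_2))$. Modulo $h^n$, the operator $L_M(z)$ is a Taylor series and the entries of $X_M(z)$ map $W$ to $W\ot\CC((z))$, so all products below are defined. We have
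\begin{gather}
L_{M\ot N}(z)=L_1(z)L_2(z),\qquad X_{M\ot N}(z)=X_2(z)X_1(z),\label{e1}\\
X_1(z_1)\,R_{21}(x_2e^{-hc}/x_1)\,L_2(z_2)=L_2(z_2)\,R_{21}(x_2/x_1)\,X_1(z_1),\label{e2}\\
R_{21}(x_2/x_1)\,X_1(z_1)X_2(z_2)=X_2(z_2)X_1(z_1)\,R_{21}(x_2/x_1).\label{e3}
\end{gather}
In setting (M), these are instances of \eqref{hex} and \eqref{ybe}. In setting (A), put $z_3=0$ and $R_{ij}^\pm=R_{ij}(e^{z_i-z_j\pm hc/2})$. Then \eqref{tstar} gives
\begin{align*}
T_1^*(z_1)T_2^*(z_2)\,T_3&=(R_{13}^+R_{23}^+)^{-1}\,T_3\,R_{13}^-R_{23}^-,\\
T_1^*(z_1)T_2(z_2)\,T_3&=(R_{13}^+R_{12}^+)^{-1}\,T_2(z_2)T_3\,R_{13}^-R_{12}^- .
\end{align*}
The first formula yields \eqref{e1} and \eqref{e3}, by \eqref{hex}, \eqref{ybe} and unitarity. The second says that $R_{12}^+T_1^*(z_1)T_2(z_2)=T_2(z_2)T_1^*(z_1)R_{12}^-$, which by unitarity is equivalent to \eqref{e2}.

By \eqref{e1} and Lemmas \ref{coeff}(2) and \ref{ext}, in either setting there is a unique map $Y_W$ on $\Vc$ with $Y_W(T_M,z)=\Lc_M(z)=L_M(z)X_M(z)$. In setting (A) we denote it by $Y$.

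\begin{lem}\label{fusion}
In both settings, $Y_W$ is $(\phi,\delta)$-associative. The map $Y$ is determined by
\begin{equation}\label{prod}
Y(T_1,u)\,R_{21}(e^{-u-hc})\,T_2=T_1(u)\,T_2\,R_{21}(e^{-u}).
\end{equation}
\end{lem}

\begin{proof}
Let $\Lc_{12}(z_1,z_2)=L_1(z_1)L_2(z_2)X_2(z_2)X_1(z_1)$. Modulo $h^n$, its entries map $W$ to $W((z_1,z_2))$. By \eqref{e1}, $\iota\Lc_{12}=Y_W(T_1(u)T_2,z)$. Relations \eqref{e2} and \eqref{e3} give
\begin{equation}\label{fus}
\Lc_1(z_1)\,R_{21}(x_2e^{-hc}/x_1)\,\Lc_2(z_2)=\Lc_{12}(z_1,z_2)\,R_{21}(x_2/x_1).
\end{equation}
In setting (A), applying this to $\vac$ and putting $z_2=0$ yields \eqref{prod}.

The linear map $a\ot b\mapsto a_1R_{21}(xe^{-hc})b_2R_{21}(x)^{-1}$ on $\End M\ot\End N$ is the identity modulo $h$, so it has an inverse $\Lambda(x)$ over $B[[h]]$. Thus
$$
\Lc_1(z_1)\Lc_2(z_2)=\Lambda(x_2/x_1)\,\Lc_{12}(z_1,z_2),\qquad Y(T_1,u)T_2=\Lambda(e^{-u})\big(T_1(u)T_2\big).
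$$
This proves associativity for $v,v'\in\Fc$. It extends to $\Vc$, since it is preserved by division by $h$ and by $h$-adic limits.
\end{proof}

\subsection{Quantum affine vertex algebra}

We use the definition of quantum vertex algebra from \cite[Sect.~1.4]{EK}; see also \cite[Sect.~2]{Li}. Let $V=V^c(\g)$ be the universal affine vertex algebra of level $c$, with $\g$ identified with its component of degree one.

\begin{thm}\label{qva}
The module $\Vc$ with the map $Y$ and the vacuum $\vac$ is a quantum vertex algebra $\Vc_c$. Its braiding has coefficients in $B[[h]]$, with $x=e^u$, and is determined by
\begin{equation}\label{braid}
\Sc(u)\big(R_{12}(e^u)^{-1}T_2R_{12}(e^{u-hc})T_1\big)=T_1R_{12}(e^{u+hc})^{-1}T_2R_{12}(e^u),
\end{equation}
where the entries of $T_i$ lie in the $i$-th factor of $\Vc\ot\Vc$. The map $\sigma$ is an automorphism of $\Vc_c$, and $a\mapsto j_a$ defines an isomorphism of vertex algebras $V\to\ov{\Vc_c}$. Moreover, $\Sc(u)=1+hs(e^u)+O(h^2)$, where for $a,b\in\g$
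\begin{equation}\label{s}
s(x)(a\ot b)\equiv(\ad\ot\ad)(\rev(x))(a\ot b)\mod(V\ot\vac+\vac\ot V)\ot B .
\end{equation}
\end{thm}

\begin{proof}
We have $Y(\vac,z)=1$ and $Y(v,z)\vac=e^{zD}v$. Lemma \ref{fusion} gives weak associativity; cf. \cite[Rem.~3.2]{Li1}. The map $\sigma$ preserves \eqref{prod} and \eqref{braid}, because $\tau_\omega\ot\tau_\omega$ fixes $\Rc(x)$.

{\em Braiding.} Define $B$-linear endomorphisms $\Psi^\pm$ of $\Vc\ot\Vc\ot B[[h]]$ by
$$
\Psi^+(T_M\ot v)=T_M\,T_M^*(u+hc/2)v,\qquad \Psi^-(T_M\ot v)=\big(T_M^*(u-hc/2)v\big)\,T_M ,
$$
where the entries of $T_M$ lie in the first factor and $v$ lies in the second. They exist by \eqref{e1}, \eqref{jstar} and Lemma \ref{ext}. Their leading terms coincide. Modulo $h$, the map $\Psi^--1$ lowers the filtration of the first factor, so $\Psi^-$ is invertible. Thus $\Sc=\Psi^+(\Psi^-)^{-1}$ is congruent to $1$ modulo $h$ and satisfies \eqref{braid}.

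Write $\sim$ for equality modulo each $h^n$ after multiplication by a power of $z_1-z_2$. By \eqref{rtt} and \eqref{e3}, we have $R_{12}(x_1/x_2)\Lc_{12}(z_1,z_2)\sim\Lc_{21}(z_2,z_1)R_{12}(x_1/x_2)$. With \eqref{fus} this gives the relation of \cite{RS},
\begin{multline*}
\Lc_1(z_1)R_{12}(x_1e^{hc}/x_2)^{-1}\Lc_2(z_2)R_{12}(x_1/x_2)\\
\sim R_{12}(x_1/x_2)^{-1}\Lc_2(z_2)R_{12}(x_1e^{-hc}/x_2)\Lc_1(z_1).
\end{multline*}
This is the $\Sc$-locality for the entries of the argument of $\Sc$ in \eqref{braid}. These entries have the same $B[[h]]$-span as those of $T_1T_2$. So $\Sc$-locality holds on $\Fc\ot\Fc$, and hence on $\Vc\ot\Vc$. In particular, $\ov\Vc$ is a vertex algebra.

{\em Classical limit.} Let $\tilde\rho=\rho_{21}(e^{-u})$, acting on $\ov M\ot\ov N$. Substituting $T=1+hJ$ in \eqref{prod} and dividing by $h^2$, we get modulo $h$
$$
Y(J_1,u)J_2=(e^{uD}J_1)J_2+[J_2,\tilde\rho]-c\,\partial_u\tilde\rho .
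$$
By Lemma \ref{coeff}, $J_M$ reduces to an element of $\af_M\ot\ov\Vc$. For nontrivial modules, evaluation at $t=1$ sends it to $\sum a^\alpha\ot j_{a_\alpha}$, and by \eqref{rev} it sends $\tilde\rho$ to $u^{-1}\sum a^\alpha\ot a_\alpha+O(1)$. Hence in $\ov\Vc$
$$Y(j_a,u)j_b=c\,(a,b)\,u^{-2}\vac+j_{[a,b]}\,u^{-1}+O(1),$$
and we obtain a homomorphism $V\to\ov\Vc$. By \eqref{jstar}, for $k\geqslant0$ the coefficient of $z^k$ in $Y(j_a,z)$ acts on the associated graded algebra as multiplication by $D^kj_a/k!$. So the homomorphism is bijective by Lemma \ref{pbw}.

Taking one of the modules in \eqref{braid} to be the unit object shows that $\Sc$ fixes $\Vc\ot\vac$ and $\vac\ot\Vc$. Modulo these, \eqref{braid} holds with $J$ in place of $T$. Its term of order $h$ is $s(J_1J_2)=[[\rho,J_1],J_2]$, which gives \eqref{s}.

{\em Remaining axioms.} The shift condition, unitarity, the Yang--Baxter equation and the hexagon identity for $\Sc$ follow from associativity and $\Sc$-locality whenever $V$ is nondegenerate; see \cite[Prop.~1.11]{EK} and \cite[Sect.~2]{Li}. This is so when $V$ is simple, and hence for generic $c$; see \cite[Props.~1.12, 1.13]{EK} and \cite{LiC}. The module $\Vc$ does not depend on $c$, and the coefficients of $Y$ and $\Sc$ on fixed vectors are polynomials in $c$ modulo each $h^n$. Therefore these identities hold for all $c$.
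\end{proof}

\subsection{$\phi$-Coordinated modules}

From now on $\delta=z_1^r-z_2^r$ and $\phi(z,u)=e^{up(z)\partial_z}z$, where $0\neq p(z)\in z\CC((z^r))$.

\begin{defn}\label{phimod}
A {\em $\phi$-coordinated $\Vc_c$-module} is a topologically free $\CC[[h]]$-module $W$ with a $(\phi,\delta)$-associative linear map $Y_W\colon\Vc_c\ot W\to W((z))_h$ such that $Y_W(\vac,z)=1$ and $Y_W(\sigma v,z)=Y_W(v,\omega z)$ for all $v\in\Vc_c$.
\end{defn}

For $r=1$ this is the $h$-adic form of \cite[Def.~3.4]{Li1}. For $r>1$ such modules are called equivariant $\phi$-coordinated quasi modules; cf. \cite{LiG,JKLT}.

Let $G^{\rm op}$ be obtained from $G$ by exchanging $z_1$ and $z_2$. Apply $Y_W$ to the skew-symmetry identity $Y(u)\Sc(u)(v\ot v')=e^{uD}Y(v',-u)v$ of \cite[Lemma~1.2]{EK}. Since \eqref{assoc} with $v'=\vac$ gives $Y_W(e^{uD}v,z)=Y_W(v,\phi(z,u))$, we obtain
\begin{equation}\label{skew}
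(\iota G)\big(\Sc(u)(v\ot v')\big)=\iota\,G^{\rm op}(v'\ot v),
\end{equation}
where $\iota G$ is extended $\CC((u))$-linearly. For $\phi=ze^u$, this is the $\widehat\Sc$-locality which is included in the definition in \cite{K1}; cf. \cite[Prop.~5.6]{Li1}.

The next lemma is a classical commutator formula; cf. \cite{LiG}. For $a\in\g$, equivariance allows us to write
\begin{equation}\label{modes}
Y_W(j_a,z)=r\,p(z)\sum_{m\in\ZZ}a[m]\,z^{-m-1},
\end{equation}
where $a[m]$ depends only on the component of $a$ in $\g_m$.

\begin{lem}\label{classical}
Let $W$ be a $\phi$-coordinated $\Vc_c$-module. For $a\in\g_m$ and $v\in V$ we have on $\ov W$
\begin{equation}\label{comm}
[a[m],Y_W(v,z)]=\Res_u\,\phi(z,u)^m\,Y_W(Y(a,u)v,z).
\end{equation}
The assignment $at^m\mapsto a[m]$ makes $\ov W$ a $\gh$-module of level $c$, and its $\gh$-submodules are $V$-invariant.
\end{lem}

\begin{proof}
By \eqref{skew} modulo $h$, the commutator $[Y_W(a,z_1),Y_W(v,z_2)]$ is the difference of the two expansions of $G(a\ot v)$. So the left side of \eqref{comm} is the sum of the residues of $z_1^m\,G(a\ot v)\,dz_1/(r\,p(z_1))$ at the points $z_1=\omega^jz_2$. This form is invariant under $z_1\mapsto\omega z_1$, so the $r$ residues are equal. The substitution $z_1=\phi(z,u)$ turns $dz_1/p(z_1)$ into $du$, and \eqref{comm} follows.

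For $v\in\g$, formula \eqref{comm} gives the commutation relations of $\gh$. Finally, by \eqref{assoc}, the elements of $V$ whose fields preserve a given subspace form a vertex subalgebra, and $\g$ generates $V$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec3}

The proof has three parts. Subsections \ref{s31} and \ref{s32} establish the two directions of assertion (1), and Subsection \ref{s33} establishes assertion (2). In the first two parts $\phi=ze^u$. We denote by $\Mc$ the category of restricted $U$-modules of level $c$, and by $\Nc$ the category of $\phi$-coordinated $\Vc_c$-modules.

\subsection{From restricted modules to $\phi$-coordinated modules}\label{s31}

\begin{lem}\label{direct}
Formula \eqref{main} defines a functor $\Phi\colon\Mc\to\Nc$. For $W\in\Mc$, the action of $\gh$ on $\ov W$ given by Lemma \ref{classical} coincides with the action of $\ov U$.
\end{lem}

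\begin{proof}
The map $Y_W$ exists, is unique and is associative by Lemma \ref{fusion} and the discussion before it. It is equivariant, since twisting $M$ by $\tau_\omega$ replaces $z$ by $\omega z$ in \eqref{LX}. By \eqref{cl}, we have $\Lc_M(z)=1+h\sum_{m\in\ZZ}\Omega_mz^m+O(h^2)$. Applying $f_a/h$ to the first factor gives $a[m]=at^m$ on $\ov W$ for $a\in\g_m$.
\end{proof}

\subsection{From $\phi$-coordinated modules to restricted modules}\label{s32}

Let $\mathcal X$ be $\Mc$ or $\Nc$. An {\em operation} on $\mathcal X$ is a family of $\CC[[h]]$-linear operators, one on each object, which commutes with all morphisms. The operations form a $\CC[[h]]$-algebra $\Op(\mathcal X)$. We write $b_n\to0$ if $b_nw\to0$ for every vector $w$ of every object.

The completion $\widetilde{\rm U}_c=\varprojlim{\rm U}_c/I_k$ acts on $\ov W$ for each $W\in\mathcal X$, because every vector of $\ov W$ is killed by some $I_k$.

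\begin{lem}\label{symbol}
For every $b\in\Op(\mathcal X)$ there is a unique $\ov b\in\widetilde{\rm U}_c$ which acts as $b$ on all $\ov W$. Its class modulo $I_k$ is determined by the vector $bw_k$, with $w_k$ as in Proposition \ref{test}.
\end{lem}

\begin{proof}
By Lemma \ref{direct}, we may regard $P_k$ as an object of either category.

Let $W'\subset W$ be the preimage of a $\gh$-submodule of $\ov W$. It is invariant; for $\mathcal X=\Nc$ this follows from Lemma \ref{classical}. As $h^{n+1}W\subset h^nW'\subset h^nW$, the module $W'$ is topologically free, and the axioms modulo $h^nW'$ follow from those modulo $h^{n+1}W$. Thus $W'$ is an object of $\mathcal X$ and its inclusion is a morphism. Consequently, $b$ preserves every $\gh$-submodule of $\ov W$.

We now argue as in the density theorem. Let $w\in\ov W$ be killed by $I_k$. Applying the above to $P_k\oplus W$, we find $y_k\in{\rm U}_c$ with $(bw_k,bw)=(y_kw_k,y_kw)$. By Proposition \ref{test}, the first component determines $y_k$ modulo $I_k$, independently of $W$ and $w$. The choice $w=w_{k-1}$ shows that the classes of the $y_k$ are compatible, so they define $\ov b$.
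\end{proof}

\begin{lem}\label{iso}
The restriction map $\Phi^*\colon\Op(\Nc)\to\Op(\Mc)$ is an isomorphism of algebras. If $\Phi^*b_n\to0$, then $b_n\to0$.
\end{lem}

\begin{proof}
The map $\Phi^*$ does not change $\ov b$. If $\ov b=0$, then $b/h$ is again an operation. So the kernel of $\Phi^*$ is divisible by $h$, and hence it is zero.

Next, we lift an element $y\in\widetilde{\rm U}_c$ to $\Op(\Nc)$. Choose representatives $y_k$ of $y$ modulo $I_k$, with $y_k=0$ whenever possible. Since $y_{k+1}-y_k\in I_k$, we can write
$$
y=y_1+\sum_{m\geqslant1}\sum_\alpha y_{m\alpha}\cdot a_{m\alpha}t^m ,
$$
where $y_{m\alpha}\in{\rm U}_c$ and $\{a_{m\alpha}\}$ is a basis of $\g_m$. If $y$ vanishes modulo $I_k$, only terms with $m\geqslant k$ occur. Express $y_1$ and $y_{m\alpha}$ as polynomials in the elements $at^n$, and replace every $at^n$ by the operator $a[n]$ from \eqref{modes}. The resulting series converges on each vector $w$, because $a[m]w\to0$ as $m\to\infty$. Its sum is an operation $\ell(y)$ with $\ov{\ell(y)}=y$. For the same reason, $\ell$ takes sequences tending to zero in $\widetilde{\rm U}_c$ to sequences tending to zero.

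For $e\in\Op(\Mc)$ define recursively
$$e^{(0)}=e,\qquad e^{(j+1)}=h^{-1}\big(e^{(j)}-\Phi^*\ell(\ov{e^{(j)}})\big).$$
Then $\Phi^*$ maps $\sum_jh^j\ell(\ov{e^{(j)}})$ to $e$, which proves surjectivity.

If $e_n\to0$, then $\ov{e_n}\to0$ by the last assertion of Lemma \ref{symbol}. By induction on $j$, both $e_n^{(j)}$ and $\ell(\ov{e_n^{(j)}})$ tend to zero as $n\to\infty$. Hence the preimages of the $e_n$ tend to zero.
\end{proof}

The next lemma completes the proof of assertion (1).

\begin{lem}
The functor $\Phi$ is an isomorphism of categories which preserves the set of closed invariant submodules.
\end{lem}

\begin{proof}
The homomorphism $U\to\Op(\Mc)\cong\Op(\Nc)$ makes every $W\in\Nc$ a $U$-module of level $c$, and every morphism of $\Nc$ a $U$-homomorphism. For $W$ in the image of $\Phi$, it returns the original action.

The entries of the coefficient of $z^{-m}$ in $X_M(z)$ are elements of $U$. They tend to zero in $\Op(\Mc)$ as $m\to\infty$, so by Lemma \ref{iso} they tend to zero in $\Op(\Nc)$. Thus $W$ is restricted.

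Each coefficient of an entry of $L_M(z)X_M(z)$ is a series of elements of $U$. In $\Op(\Mc)$, its partial sums converge to the corresponding coefficient of $Y_W(T_M,z)$. By Lemma \ref{iso}, the same is true in $\Op(\Nc)$. Hence \eqref{main} holds on $W$, and we have constructed the inverse of $\Phi$.

Finally, the operators of each action are pointwise limits of polynomials in the operators of the other. So the closed invariant submodules are the same.
\end{proof}

\subsection{Arbitrary associates}\label{s33}

\begin{lem}
Assertions {\rm (2a)} and {\rm (2b)} of the Main Theorem hold.
\end{lem}

\begin{proof}
We use a change of coordinate, as in \cite{LiR}. Let $g(z)\in z\CC[[z^r]]$ with $g'(0)\neq0$, and suppose that $g(\phi(z,u))=\phi'(g(z),u)$ for another associate $\phi'$. As $g(z_1)^r-g(z_2)^r$ is $\delta$ times a unit, the substitution $Y_W(v,z)\mapsto Y_W(v,g(z))$ identifies $\phi'$-coordinated with $\phi$-coordinated modules.

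In case (b), solving $pg'=1$ gives $\phi'=z+u$, which corresponds to ordinary modules. In case (a), solving $pg'=\pm g$ gives $\phi'=ze^{\pm u}$. It remains to compare $ze^{-u}$ with $ze^u$ for $r\leqslant2$.

Let $\theta$ be the automorphism of the Hopf algebra $U$ which changes the sign of $h$ and of the Cartan subalgebra, and which sends $E_i$ to $K_iF_i$ and $F_i$ to $E_iK_i^{-1}$. After composing it with a suitable $\tau_\lambda$, we may assume that it preserves $\kf$. Then it induces an automorphism $\theta^*$ of $\Fc$ and of $\Vc$, semilinear with respect to $h\mapsto-h$. Since $\theta$ reverses the grading, $\theta^*D=-D\theta^*$ and $\theta^*\sigma=\sigma^{-1}\theta^*$.

By the uniqueness of the quasi-$R$-matrix \cite[Thm.~4.1.2]{Lu}, at level zero $(\theta\ot\theta)\Rc(x)=\Rc_{21}(x)^{-1}$. On modules from $\Cc$ this equals $R_{12}(1/x)$, by Proposition \ref{rat}. Applying $\theta^*$ to \eqref{prod}, we therefore get
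$$\theta^*(Y(v,u)v')=Y(\theta^*v,-u)\,\theta^*v' .$$
Replace $Y_W(v,z)$ by $Y_W(\theta^*v,z)$, and let $h$ act on $W$ as $-h$. This exchanges the two associates, and it preserves equivariance because $\sigma=\sigma^{-1}$.
\end{proof}

We turn to assertion (2c). Let $W$ be a $\phi$-coordinated module and let $\Ac=\CC((z_1,z_2))[\delta^{-1}]$. Denote by $\Gc$ the $\Ac$-span of the maps
$$V\ot V\to\Ac,\qquad v\ot v'\mapsto\xi\big(G(v\ot v')w\big),\qquad\text{where }w\in\ov W,\ \xi\in\ov W^{\,*}.$$
Let $V_{\leqslant n}$ be the sum of the components of $V$ of degree at most $n$.

\begin{lem}\label{sep}
Suppose that $\gh$ does not act by zero on $\ov W$. For every $n\geqslant1$ and every linear form $\lambda$ on $\g\ot\g$, there is $\Gamma\in\Gc$ which equals $\lambda$ on $\g\ot\g$ and vanishes on $V_{\leqslant n}\ot\vac+\vac\ot V_{\leqslant n}$.
\end{lem}

\begin{proof}
Restrict all maps to $V_{\leqslant n}\ot V_{\leqslant n}$. For $a\in\g_m$ and $g(t)\in t^m\Ac[t^r]$, formula \eqref{comm} shows that $\Gc$ is stable under composition with
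$$
\Res_u\big(g(\phi(z_1,u))\,Y(a,u)\ot1+g(\phi(z_2,u))\,1\ot Y(a,u)\big).
$$
The elements $z_i$, $p(z_i)$ and $\delta$ are units of $\Ac$. By Hermite interpolation, the two series $g(\phi(z_i,u))$ can therefore be prescribed independently to any finite order in $u$. So $\Gc$ is stable under the action of $\g[t]$ on each tensor factor separately.

Let $\mathcal I\subset\Ac$ be the ideal generated by the values of $\Gc$ on $\g\ot\g$. We claim that $\mathcal I=\Ac$. If $c\neq0$, the action of $\g t$ maps $\g$ onto $\CC\vac$, so $\mathcal I$ contains the constants $\xi(w)$.

If $c=0$, then $\mathcal I\neq0$, because by \eqref{assoc} the maps $G(a\ot b)$ determine the fields $Y_W([a,b],z)$. The level is noncritical, so the Sugawara construction \cite[Ch.~12]{Kac}, \cite{KW} provides operators on $\ov W$ whose commutators with $L\g$ are the derivations $t\partial_t$ and $t^{r+1}\partial_t$. Commuting them with $G(a\ot b)$, we see that $\mathcal I$ is stable under
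$$z_1\partial_{z_1}+z_2\partial_{z_2}\qquad\text{and}\qquad z_1^{r+1}\partial_{z_1}+z_2^{r+1}\partial_{z_2}.$$
Hence it is stable under $\partial_{z_1}$ and $\partial_{z_2}$. It contains a nonzero Taylor series, and some derivative of that series is a unit. This proves the claim.

Write $1=\sum_i\Gamma_i(v_i)$ with $\Gamma_i\in\Gc$ and $v_i\in\g\ot\g$. The ideal $\g{\rm U}(\g)$ kills $\vac$ and maps onto $\End\g$. So we can choose $A_i\in\g{\rm U}(\g)\ot\g{\rm U}(\g)$ which acts on $\g\ot\g$ by $v\mapsto\lambda(v)v_i$. Then $\Gamma=\sum_i\Gamma_i\circ A_i$ has the required properties.
\end{proof}

\begin{lem}
If $\gh$ does not act by zero on $\ov W$, then $p(z)$ is as in {\rm (2a)} or {\rm (2b)}.
\end{lem}

\begin{proof}
By \eqref{skew}, the difference $G^{\rm op}(j_b\ot j_a)-G(j_a\ot j_b)$ is divisible by $h$. Its quotient by $h$ reduces to a map $Z(a,b)\colon\ov W\to\ov W_\delta$, and
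\begin{equation}\label{Z}
\iota Z(a,b)=(\iota G)\big(s(e^u)(a\ot b)\big).
\end{equation}
Consequently, $(\iota\Gamma)(s(e^u)(a\ot b))\in\iota\Ac$ for all $\Gamma\in\Gc$. By \eqref{s} and Lemma \ref{sep}, all coefficients of $\rev(e^u)$ lie in $\iota\Ac$. By \eqref{rev}, this means that
\begin{equation}\label{inA}
\frac{e^{mu}}{1-e^{ru}}\in\iota\Ac\qquad\text{whenever }1\leqslant m\leqslant r\text{ and }\g_m\neq0 .
\end{equation}
These values of $m$ include $r$ and have no common divisor, since $\sigma$ has order $r$. So $e^u=\iota\chi$ for some $\chi$ in the fraction field of $\Ac$, which we embed in $\CC((z_2))((z_1))$.

Differentiation in $u$ gives $\partial_{z_1}\chi/\chi=1/p(z_1)$. Thus $1/p(z)$ has at most a simple pole, with an integer residue $\nu$. It follows that there is $x(z)\in z^\nu\CC[[z^r]]^\times$ with $px'=x$. For $x_i=x(z_i)$ we then have $\iota(x_1/x_2)=e^u$.

By \eqref{inA}, the element $x_1^r-x_2^r$ is a unit of $\Ac$. Choose the sign so that $y=x^{\pm r}$ is a Taylor series, and let $k\geqslant1$ be the order of $y(z)-y(0)$. Then $y(z_1)-y(z_2)$ is a unit of $\Ac$. As $\CC[[z_1,z_2]]$ is factorial, its lowest homogeneous part, a multiple of $z_1^k-z_2^k$, is a product of linear factors of $z_1z_2\delta$. Hence $k$ divides $r$. If $\nu\neq0$, then $k=r|\nu|$, so that $\nu=\pm1$.

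Next we use equivariance. Equation \eqref{Z} now reads $Z(a,b)=G(s(x_1/x_2)(a\ot b))$. Replacing $z_1$ by $\omega z_1$, we find
$$
G\big(s(x_1/x_2)(\sigma a\ot b)\big)=Z(\sigma a,b)=G\big((\sigma\ot1)\,s(\omega^\nu x_1/x_2)(a\ot b)\big).
$$
By \eqref{s} and Lemma \ref{sep}, this forces $(\sigma\ot1)\rev(\omega^\nu x)=\rev(x)$. So $\omega^{(\nu-1)m}=1$ whenever $\g_m\neq0$, that is, $\nu\equiv1\bmod r$.

Three possibilities remain: $\nu=1$; $\nu=-1$ and $r\leqslant2$; or $\nu=0$ and $r=k=1$. Since $p=x/x'$, the first two give (2a) and the third gives (2b).
\end{proof}

The last lemma finishes the proof of the Main Theorem.

\begin{lem}
If $W\neq0$ and $\gh$ acts by zero on $\ov W$, then $c=0$ and $Y_W(v,z)=\epsilon(v)$. For $c=0$, this formula defines a $\phi$-coordinated module for every $\phi$.
\end{lem}

\begin{proof}
The element $C$ acts by zero, so $c=0$. Lemma \ref{direct}, applied to the trivial $U$-module, gives $\epsilon(Y(v,u)v')=\epsilon(v)\epsilon(v')$. This proves the second assertion.

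Let $\Vc_+=\ker\epsilon$. Its reduction is the part of $V$ of positive degree. As $\g$ is perfect, this part is spanned by the coefficients of the series $Y(v,u)v'$ with $v$ and $v'$ of positive degree. By assumption, $Y_W(\Vc_+,z)$ vanishes modulo $h$. If it vanishes modulo $h^k$, then by \eqref{assoc} the fields of all products of two elements of $\Vc_+$ vanish modulo $h^{2k}$. So $Y_W(\Vc_+,z)$ vanishes modulo $h^{k+1}$, and by induction it is zero.
\end{proof}

\section{Quantum affine vertex algebras of classical types}\label{sec4}

In this section, we identify $\Vc_c$ with the algebras which were defined by generators and relations in \cite{EK,K1,K2}.

\begin{pro}\label{pres}
Let $M\in\Cc$ satisfy $\af_M=\g$. Let $A$ be a topologically free algebra which is topologically generated by the coefficients of a matrix $J(u)\in\End M\ot A[[u]]$. Suppose that $1+hJ(u)$ satisfies \eqref{rtt}, and that $J(u)$ lies in $\g\ot\ov A[[u]]$ modulo $h$. Then any homomorphism $A\to\Vc$ with $J(u)\mapsto e^{uD}J_M$ is an isomorphism.
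\end{pro}

\begin{proof}
In $\ov A$, relation \eqref{rtt} becomes
$$[J_1(u_1),J_2(u_2)]=[J_1(u_1)+J_2(u_2),\,\rev(e^{u_1-u_2})].$$
So $\ov A$ is spanned by the ordered monomials in the coefficients of the components of $J(u)$ along a basis of $\g$. By Lemma \ref{pbw}, their images form a basis of $\ov\Vc$. A map of topologically free modules which is bijective modulo $h$ is bijective.
\end{proof}

Let $\sigma=1$, and let $\g$ be $\mathfrak{sl}_N$ with the trace form, or $\mathfrak o_N$ or $\mathfrak{sp}_N$ with half the trace form. Let $M$ be the vector representation. The conventions of \cite{K1} agree with ours. Those of \cite{K2} are obtained by changing the sign of $h$ and of all additive variables, which is why the associate $ze^{-u}$ appears there.

By \cite{FR}, see also \cite{JLMC,JLMBD}, the matrix $R_{MM}(x)$ is the normalized $R$-matrix of these papers, up to a constant factor which cancels in \eqref{rtt} and \eqref{tstar}. Their algebras of creation operators are defined by \eqref{rtt} and one more relation. In type $A$ it says that the quantum determinant equals $1$, and it holds in $\Fc$ because the $N$-th $q$-exterior power of $M$ is the trivial module. In the other types it is the orthogonality relation, which holds in $\Fc$ because $M$ is dual to a shift of itself.

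Modulo $h$, either relation says that $J(u)$ takes values in $\g$. So Proposition \ref{pres} identifies these algebras with $\Vc$. Their vertex operators agree with ours, as both are given by \eqref{tstar} and
$$
Y(T_1(u_1)\cdots T_n(u_n),z)=T_1(z+u_1)\cdots T_n(z+u_n)\,X_n(z+u_n)\cdots X_1(z+u_1).
$$

\begin{proof}[Proof of Corollary \ref{BCD}]
By this identification and the Main Theorem, a $\phi$-coordinated module $W$ in the sense of \cite{K2} is a restricted $U$-module of level $c$. Consider the operators $L^+(z)=L_M(z)$ and $L^-(z)=X_M(zq^{-c})^{-1}$. They satisfy the $RLL$ relations by \eqref{ybe}, the conditions on the constant terms by the triangular form of $\Rc_0$, and the orthogonality relation by the duality above. So $W$ is a restricted module for the $R$-matrix presentation used in \cite{K2}. By \eqref{main} and \eqref{e1}, the map $Y_W$ is the one built from $L^\pm(z)$.
\end{proof}

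\end{document}
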